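\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Cb}{\mathbb{C}_p^{\flat}}
\newcommand{\eg}{\mathrm{e}^{\gamma}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
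\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal conditions for the local decomposition of torsion on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ozeki and Yoshida decomposed the torsion of an abelian variety over extensions of a local field with pro-nilpotent inertia, assuming semistable reduction over a field of absolute ramification index less than $p-1$. We replace this assumption by a condition on the eigenvalues of tame inertia. We then determine exactly which fields of semistable reduction guarantee the decomposition and, over an absolutely unramified base, exactly which dimensions do.

There are two global applications. First, we find all pairs $(p,g)$ such that no $g$-dimensional abelian variety, over any number field with an unramified place above $p$, gains torsion in the cyclotomic $\Z_p$-extension. The largest exceptional prime is asymptotic to $2\eg g\log\log g$, whereas the earlier bound grows faster than any power of $g$. Second, we show that $g\log\log g$ is the true order of magnitude over $\Q$ as well, and that the exceptional primes for abelian surfaces over $\Q$ are exactly $2,3,5,7$.
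\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a number field or a local field. We are interested in the torsion points that $A$ acquires in an extension which is wildly ramified at a prime $p$. The basic example is the cyclotomic $\Z_p$-extension $F_{\infty,p}=F\Q_{\infty,p}$ of a number field $F$.

The group $A(F_{\infty,p})_\tor$ is finite by a theorem of Ribet \cite[Appendix]{KaLa81}, which has a local counterpart due to Imai \cite{Ima75}. Chou, Daniels, Krijan and Najman \cite{CDKN21} showed that elliptic curves over $\Q$ gain no torsion in $\Q_{\infty,p}$ when $p\ge5$. Ozeki and Yoshida \cite{OzYo26} recently obtained a statement of this kind in every dimension, as a consequence of a local structure theorem. Our purpose is to find the optimal hypotheses for both of their results.

\medskip

We begin with the local problem. Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$, and let $e_K$ be its absolute ramification index. For an abelian variety $A_{/K}$ and a Galois extension $L/K$ with inertia group $I(L/K)$, put
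\[
D_{A,K}(L)=\sum_{\sigma\in I(L/K)}(\sigma-1)A(L)[p^\infty]
\]
as in \cite{OzYo26}. We write $K^\ur$ and $K^\tame$ for the maximal unramified and tamely ramified extensions, and use the subscript $p'$ for prime-to-$p$ torsion. Consider the following property of $A_{/K}$.
\begin{itemize}
\item[{\bf (LD):}] For every Galois extension $L/K$ with pro-nilpotent inertia,
\begin{equation}\label{eq:LD}
A(L)_\tor=D_{A,K}(L)\oplus A(L\cap K^\ur)[p^\infty]\oplus A(L\cap K^\tame)_{p'},
\end{equation}
and every $I(L/K)$-stable submodule $N\subset A(L)[p^\infty]$ satisfies
\begin{equation}\label{eq:LDN}
N=(N\cap D_{A,K}(L))\oplus N^{I(L/K)}.
\end{equation}
\end{itemize}
The local decomposition theorem \cite[Theorem 1.1]{OzYo26} asserts (LD) when $A$ becomes semistable over a finite extension $K'$ with $e_{K'}<p-1$.

Call a positive integer \emph{critical for $K$} if it is the denominator, in lowest terms, of a rational number in the closed interval
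\[
\left[\frac1p,\ \frac{e_K}{p-1}\right].
\]
We say that $A$ is \emph{tame} if it becomes semistable over a finite tamely ramified extension. In this case $\cN(A)$ denotes the set of orders of the eigenvalues of a topological generator of tame inertia on $V_\ell(A)$, where $\ell\ne p$.

\begin{theorem}\label{thm:local}
Let $A$ be a tame abelian variety over $K$. If no element of $\cN(A)$ is critical for $K$, then $A$ satisfies {\rm (LD)}.
\end{theorem}

This criterion gives the complete answer in terms of the field of semistable reduction and, when $e_K=1$, in terms of the dimension. With $\varphi$ denoting Euler's function, put
\[
\nu(p)=\min\left\{\varphi(n)\ \middle|\ \frac1p\le\frac an\le\frac1{p-1}\ \text{for some integer $a$ prime to $n$}\right\}.
\]
We have $\nu(p)\le\varphi(p-1)$. Equality holds for all $p<10^{10}$, but fails for infinitely many $p$ (Remark \ref{rem:nu}).

\begin{theorem}\label{thm:sharp}
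\begin{itemize}
\item[{\rm (1)}] Let $K'/K$ be a finite Galois extension of ramification index $m$. Then {\rm (LD)} holds for all abelian varieties over $K$ which become semistable over $K'$ if and only if there is no integer $i$ with
\[
\frac mp\le i\le\frac{e_{K'}}{p-1}.
\]
\item[{\rm (2)}] Assume $e_K=1$ and let $g\ge1$. Then {\rm (LD)} holds for all $g$-dimensional abelian varieties over $K$ if and only if $2g<\nu(p)$.
\end{itemize}
\end{theorem}

For example, if $e_K=1$, the condition in (1) says that $m$ lies outside the additive semigroup generated by $p-1$ and $p$. This allows $(p-1)(p-2)/2$ values of $m$, of which \cite{OzYo26} covers the first $p-2$.

\medskip

We turn to the global applications. If $F$ has an unramified place above $p$ and $\dim A=g$, then \cite[Theorem 1.2]{OzYo26} gives $A(F_{\infty,p})_\tor=A(F)_\tor$ for $p>m_g+1$. Here $m_g$ is the largest value of $\mathrm{lcm}(n_1,\dots,n_r)$ subject to $\sum\varphi(n_i)\le2g$; it grows faster than any power of $g$. The exact range is as follows.

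\begin{theorem}\label{thm:global}
For a prime $p$ and an integer $g\ge1$, the following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $A(F_{\infty,p})_\tor=A(F)_\tor$ for every number field $F$ having a place above $p$ unramified over $\Q$, and every $g$-dimensional abelian variety $A_{/F}$.
\item[{\rm (b)}] $2g<\nu(p)$.
\end{itemize}
\end{theorem}

Let $\beta(g)$ be the largest prime for which (a) fails; see Table \ref{tab}. Smaller primes need not be exceptional. For instance, (a) holds for $g=3$ and $p=17$.

\begin{table}[htbp]
\centering
\begin{tabular}{c|rrrrrrrrrr}
\hline
$g$&1&2&3&4&5&6&7&8&9&10\\
\hline
$m_g+1$&7&13&31&61&121&211&421&841&1261&2521\\
$\beta(g)$&7&13&19&31&31&43&43&61&61&67\\
\hline
\end{tabular}
\caption{The bound of \cite{OzYo26} and the optimal bound.}\label{tab}
\end{table}

Finally, we fix the base field $\Q$. Let $\beta_\Q(g)$ be the largest prime $p$ such that some $g$-dimensional abelian variety over $\Q$ gains torsion in $\Q_{\infty,p}$. Thus $\beta_\Q(1)=3$ by \cite{CDKN21}. We write $\gamma$ for Euler's constant.

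\begin{theorem}\label{thm:Q}
\begin{itemize}
\item[{\rm (1)}] As $g\to\infty$,
\[
(\eg+o(1))\,g\log\log g\le\beta_\Q(g)\le\beta(g)=(2\eg+o(1))\,g\log\log g.
\]
\item[{\rm (2)}] The equality $A(\Q_{\infty,p})_\tor=A(\Q)_\tor$ holds for all abelian surfaces $A_{/\Q}$ if and only if $p\ge11$.
\end{itemize}
\end{theorem}

In particular the condition $p>2g+1$, which is the right one for elliptic curves over $\Q$, is insufficient for $g=2$ and for all large $g$. Two questions remain open. We do not close the factor $2$ between the bounds for $\beta_\Q(g)$, and for $e_K>1$ our condition on the dimension (Corollary \ref{cor:suff}) is only shown to be sufficient.

\medskip

The paper is arranged as follows. Section \ref{sec:LD} proves Theorem \ref{thm:local}. Section \ref{sec:fail} constructs the counterexamples needed for Theorem \ref{thm:sharp}, using finite flat group schemes, Kisin modules and a theorem of Volkov \cite{Vol05}. Section \ref{sec:global} contains the global results.

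\section{Local decomposition for tame abelian varieties}\label{sec:LD}

We normalize the valuation $v$ of $\overline K$ by $v(K^\times)=\Z$, so that $v(p)=e_K$. Let $\breve K$ be the completion of $K^\ur$, and let $\tau\in I_K$ lift a topological generator of tame inertia. We use the following standard facts (see \cite[Expos\'e IX]{SGA7} and \cite{SiZa98}).
\begin{itemize}
\item[--] If $p>2\dim A+1$, then $A$ is tame. If $A$ is tame, then wild inertia acts trivially on $A(\overline K)_{p'}$.
\item[--] The characteristic polynomial of $\tau$ on $V_\ell(A)$ is a product of cyclotomic polynomials $\Phi_n$, independent of $\ell\neq p$. Hence $\varphi(n)\le2\dim A$ for $n\in\cN(A)$.
\item[--] If $A$ becomes semistable over an extension of ramification index $m$ prime to $p$, then every $n\in\cN(A)$ divides $m$.
\end{itemize}
The set $\cN(A)$ is independent of $\tau$. It is unchanged by isogenies and by base change to $\breve K$.

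\subsection{Cyclic extensions of degree $p$}

The following proposition is the key to Theorem \ref{thm:local}. Step 2 of its proof is the classical bound for torsion in a formal group (cf.\ \cite[Proposition 3.1]{ClXa08}), and Step 3 uses the action of tame inertia on the Lie algebra in the manner of Edixhoven \cite{Edi92}.

\begin{proposition}\label{prop:key}
Assume that $k$ is algebraically closed and that $A_{/K}$ is tame. Let $L/K$ be cyclic of degree $p$, with Galois group generated by $\sigma$. Suppose that, for some $P\in A(L)$, the point $Q=\sigma P-P$ is $K$-rational of order $p$. Then $\cN(A)$ contains an integer which is critical for $K$.
\end{proposition}

\begin{proof}
Let $K'/K$ be a cyclic extension, of degree $m$ prime to $p$, over which $A$ is semistable. Let $\mm$ be the maximal ideal of $\cO_{K'}$, and let $\cA$ be the identity component of the N\'eron model over $\cO_{K'}$. Put $L'=LK'$, and regard $\sigma$ as a generator of $\Gal(L'/K')$. Let $\pi_L$ be a uniformizer of $L$, so that $v(\pi_L)=1/p$.

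\medskip\noindent
{\bf Step 1.} We show that $Q$ lies in $\cA(\cO_{L'})$ and vanishes modulo $\pi_L$.

Write $x\in L'^\times$ as $\sum_{r=0}^{p-1}c_r\pi_L^r$ with $c_r\in K'$. Since $p\nmid m$, the nonzero terms have distinct valuations. As $\sigma\pi_L/\pi_L\equiv1\bmod\pi_L$, we obtain
\begin{equation}\label{eq:move}
\sigma x/x\equiv1\pmod{\pi_L\cO_{L'}}.
\end{equation}
In particular $\sigma$ acts trivially on $\cO_{L'}/\pi_L\cO_{L'}$.

Let $0\to\mathcal T\to\mathcal G\to\mathcal B\to0$ be the Raynaud extension of $A$ over $\cO_{K'}$. The uniformization $\mathcal G_{K'}^{\rm an}\to A_{K'}^{\rm an}$ identifies the formal completions of $\mathcal G$ and $\cA$ along their special fibers (see \cite[Section 1]{BoLu91}). Because $k$ is algebraically closed, $\mathcal T$ is split and the period lattice is constant. Hence $\mathcal G(L')\to A(L')$ is surjective, and
\[
\mathcal G(L')=\mathcal T(L')\cdot\mathcal G(\cO_{L'}).
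\]
Lift $P$ to $xy$ with $x\in\mathcal T(L')$ and $y\in\mathcal G(\cO_{L'})$. By \eqref{eq:move}, both $\sigma x/x$ and $\sigma y/y$ belong to the kernel of $\mathcal G(\cO_{L'})\to\mathcal G(\cO_{L'}/\pi_L)$. Their product maps to $Q$, which proves the claim.

Since $Q$ is $K'$-rational, it is therefore a point of the formal group $\widehat\cA(\mm)$. Let $i$ be the largest integer with $Q\in\widehat\cA(\mm^i)$, and put $j=i/m$. Thus $j$ is the least valuation of a coordinate of $Q$, and $j\ge1/p$.

\medskip\noindent
{\bf Step 2.} We show that $j\le e_K/(p-1)$.

Modulo $p$, multiplication by $p$ factors through Frobenius. Hence, in coordinates $X=(X_1,\dots,X_g)$ on $\widehat\cA$,
\[
[p](X)=pX+pf(X)+h(X_1^p,\dots,X_g^p),
\]
where $f$ and $h$ have integral coefficients, $f$ has order at least $2$, and $h(0)=0$. At $Q$, the first term has valuation $e_K+j$, and the others have valuations at least $e_K+2j$ and $pj$. Since $[p](Q)=0$, we get $pj\le e_K+j$.

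\medskip\noindent
{\bf Step 3.} We show that the denominator of $j$ belongs to $\cN(A)$.

By the N\'eron property, $\tau$ induces an automorphism $t$ of the semi-abelian variety $\cA_k$, with $t^m=1$. Under the identification $V_\ell(\cA_k)=V_\ell(A)^{I_{K'}}$ it acts as $\tau$. Thus the endomorphism $\prod_{n\in\cN(A)}\Phi_n(t)$ kills the $\ell$-power torsion of $\cA_k$. That torsion is Zariski dense, so the endomorphism is zero. The elements of $\cN(A)$ are prime to $p$, and therefore the order of each eigenvalue of $t$ on $\Lie\cA_k$ belongs to $\cN(A)$.

Now $\tau$ acts on $\mm/\mm^2$ by a primitive $m$-th root of unity $\zeta$, and hence it acts on
\[
\widehat\cA(\mm^i)/\widehat\cA(\mm^{i+1})=\Lie\cA_k\otimes_k\mm^i/\mm^{i+1}
\]
by $t\otimes\zeta^i$. The class of $Q$ is nonzero, and it is fixed because $Q\in A(K)$. So $\zeta^{-i}$ is an eigenvalue of $t$. Its order is the denominator of $j$, which is critical by Steps 1 and 2.
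\end{proof}

\subsection{General extensions}

\begin{theorem}\label{thm:descent}
Let $A_{/K}$ be as in Theorem \ref{thm:local}. Then $A(L)_\tor=A(K)_\tor$ for every totally ramified pro-$p$ Galois extension $L/K$.
\end{theorem}

\begin{proof}
We may assume that $L/K$ is finite and, after base change to $\breve K$, that $k$ is algebraically closed. Put $G=\Gal(L/K)$. Wild inertia surjects onto $G$, so $G$ fixes $A(L)_{p'}$.

Suppose that $G$ acts nontrivially on $M=A(L)[p^r]$. Since $G$ is a $p$-group, there is $P\in M$ whose class in $M/M^G$ is fixed by $G$ and has order $p$. Then $f(\sigma)=\sigma P-P$ is a nonzero homomorphism $G\to A(K)[p]$. Choose a subgroup $C$ of index $p$ in $f(G)$. The image $P'$ of $P$ in $A/C$ is defined over the fixed field of $f^{-1}(C)$, which is cyclic of degree $p$ over $K$. For a generator $\sigma$ of its Galois group, $\sigma P'-P'$ is $K$-rational of order $p$. Since $\cN(A/C)=\cN(A)$, this contradicts Proposition \ref{prop:key}.
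\end{proof}

The passage from descent to decomposition is the averaging argument of \cite[Section 2.2]{OzYo26}.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Since $A$ is tame, $A(L)_{p'}=A(L\cap K^\tame)_{p'}$. Put $M=A(L)[p^\infty]$ and $I=I(L/K)$. Write $I=I_p\times\Delta$, where $I_p$ is pro-$p$ and $\Delta$ has order prime to $p$. Theorem \ref{thm:descent}, applied over $\breve K$, gives $M^\Delta=M^I$.

For $x\in M$, let $\varepsilon(x)$ be the average of the $\Delta$-orbit of $x$, whose cardinality is prime to $p$. Then $\varepsilon$ is an $I$-equivariant projector onto $M^I=A(L\cap K^\ur)[p^\infty]$. It kills $(\sigma-1)M$ for all $\sigma\in I$, and $x-\varepsilon(x)\in D_{A,K}(L)$ for all $x$. Hence $\ker\varepsilon=D_{A,K}(L)$, which gives \eqref{eq:LD}. As $\varepsilon$ preserves every $I$-stable submodule, \eqref{eq:LDN} follows too.
\end{proof}

\begin{corollary}\label{cor:suff}
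An abelian variety $A_{/K}$ satisfies the hypotheses of Theorem \ref{thm:local} in each of the following cases.
\begin{itemize}
\item[{\rm (1)}] $A$ becomes semistable over a finite extension $K'/K$ of ramification index $m$, and $[m/p,\,e_{K'}/(p-1)]$ contains no integer.
\item[{\rm (2)}] $2\dim A<\varphi(n)$ for every $n$ which is critical for $K$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (1), $p\nmid m$ and no divisor of $m$ is critical. In case (2), $p$ itself is critical, so $p>2\dim A+1$ and $A$ is tame. Both assertions now follow from the facts listed at the start of this section.
\end{proof}

\begin{remark}
The nilpotency assumption can be relaxed. Let $L/K$ be Galois, and let $K_1/K$ be a finite tame extension such that $LK_1/K_1$ has pro-nilpotent inertia and $A_{/K_1}$ satisfies the hypotheses of Theorem \ref{thm:local} over $K_1$. The image $J$ of $I_{K_1}$ in $I$ is normal of index prime to $p$. The proof above gives an $I$-equivariant projector $M\to M^J$. Composing it with the average over $I/J$, we obtain \eqref{eq:LD} and \eqref{eq:LDN} for $L/K$. Some restriction on $L$ is needed: for odd $p$, \eqref{eq:LD} fails for the Tate curve over $\Q_p$ with parameter $p$ and $L=\Q_p(\mu_p,p^{1/p})$.
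\end{remark}

\section{Failure of local decomposition}\label{sec:fail}

In this section we prove the necessity of the conditions in Theorem \ref{thm:sharp}. All our examples are detected by the next lemma.

\begin{lemma}\label{lem:fail}
Let $L/K$ be a Galois extension such that $I=I(L/K)$ is a finite $p$-group acting nontrivially on $A(L)_\tor$. Then \eqref{eq:LD} does not hold.
\end{lemma}

\begin{proof}
Suppose that it holds. Then $D_{A,K}(L)^I=0$, and so $D_{A,K}(L)=0$ because $I$ is a $p$-group. Since $L\cap K^\tame=L\cap K^\ur$, the other two summands are fixed by $I$. This is a contradiction.
\end{proof}

\subsection{Examples via finite flat group schemes}

\begin{proposition}\label{prop:flat}
Let $K'/K$ be a finite Galois extension containing an element $\lambda$ with $1/p\le v(\lambda)\le e_K/(p-1)$. Then there are an abelian variety $A_{/K}$ with good reduction over $K'$, and a totally ramified cyclic extension $L/K$ of degree $p$, such that $A(L)[p]\ne A(K)[p]$.
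\end{proposition}

\begin{proof}
{\bf Step 1.} We construct $L$. Let $\pi$ be a uniformizer of $K$, and put $L=K(\theta)$ with $\theta^p-\theta=\pi^{-1}$. Then $v(\theta)=-1/p$, so $L/K$ is totally ramified of degree $p$. The ring $S_0=\cO_K[p\theta,\dots,p\theta^{p-1}]\subset\cO_L$ is complete and local, and the listed generators lie in its maximal ideal. The polynomial
\[
(\theta+Y)^p-(\theta+Y)-\pi^{-1}=Y^p-Y+\sum_{r=1}^{p-1}\binom pr\theta^rY^{p-r}
\]
has coefficients in $S_0$ and reduces to $Y^p-Y$. By Hensel's lemma, $L/K$ is cyclic, and a generator $\sigma$ satisfies
\begin{equation}\label{eq:units}
\sigma^j\theta-\sigma^i\theta\in S_0^\times\qquad(0\le i<j<p).
\end{equation}

\medskip\noindent
{\bf Step 2.} We extend $\Spec(K'\otimes_KL)$ to a torsor over $R=\cO_{K'}$. Put $x=\lambda\otimes\theta$ and $S=R[x]\subset K'\otimes_KL$. The lower bound on $v(\lambda)$ gives
\[
x^p-\lambda^{p-1}x=\lambda^p/\pi\in R,
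\]
so $S$ is free with basis $1,x,\dots,x^{p-1}$. The upper bound gives $\lambda^{p-1}\mid p$, so $S_0\subset S$.

Put $\delta=(\sigma-1)/\lambda$ and $H=R[\delta]\subset K'[\langle\sigma\rangle]$. The relation $(1+\lambda\delta)^p=1$ and the divisibility $\lambda^{p-1}\mid p$ show that $1,\delta,\dots,\delta^{p-1}$ is a basis of $H$. The comultiplication sends $\delta$ to $\delta\otimes1+1\otimes\delta+\lambda\delta\otimes\delta$, and the antipode sends it to $-\sigma^{-1}\delta$. So $H$ is a Hopf order, and $\mathcal C=\Spec H^\vee$ is a finite flat model of the constant group $\langle\sigma\rangle$; it is one of the group schemes of Tate and Oort \cite{TaOo70}.

By \eqref{eq:units} we have $\delta x\in S$. The formula for the comultiplication then shows that $H$ preserves $S$, so $\mathcal C$ acts on $\Spec S$. The map $S\otimes_RS\to S\otimes_RH^\vee$ has matrix $(\delta^ix^j)_{0\le i,j<p}$, whose determinant is
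\[
\lambda^{-p(p-1)/2}\det(\sigma^ix^j)=\prod_{i<j}(\sigma^j\theta-\sigma^i\theta)\in S^\times.
\]
Hence $\Spec S$ is a $\mathcal C$-torsor.

\medskip\noindent
{\bf Step 3.} We construct $A$. The torsor defines an extension $0\to\mathcal C\to\mathcal V\to\Z/p\Z\to0$ of fppf sheaves of $\F_p$-vector spaces. As $\mathcal V$ is a disjoint union of $\mathcal C$-torsors, it is a finite flat group scheme. In the same way, $\Spec L$ defines an extension $V$ of $\F_p$ by $\F_p$ as $G_K$-modules. The splitting field of $V$ is $L$, and $\mathcal V(\overline K)=V|_{G_{K'}}$.

By Raynaud's theorem \cite[Th\'eor\`eme 3.1.1]{BBM82}, a finite flat commutative group scheme over $R$ embeds in an abelian scheme over $R$. Let $B$ be the generic fiber of such an abelian scheme containing $\mathcal V$, and put $A=\Res_{K'/K}B$. Then $A_{K'}$ is the product of the conjugates of $B$, so it has good reduction. Moreover $V\subset\Ind_{G_{K'}}^{G_K}V\subset A[p]$, and the proposition follows.
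\end{proof}

\subsection{Examples of minimal dimension}

Let $\chi$ be the $p$-adic cyclotomic character. For odd $p$, let $\omega$ be the Teichm\"uller lift of its reduction and put $\langle\chi\rangle=\chi\omega^{-1}$. Modulo $p^2$, the character $\langle\chi\rangle$ cuts out the first layer $\Q_{1,p}$ of $\Q_{\infty,p}$.

\begin{theorem}\label{thm:minimal}
Let $p\ge5$. There is an abelian variety over $\Q_p$ of dimension $\nu(p)/2$ with a point of order $p^2$ on which $I_{\Q_p}$ acts through $\langle\chi\rangle$.
\end{theorem}

If $\nu(p)=\varphi(p-1)$, a twist of a factor of a Fermat Jacobian will do. Otherwise we deform such a twist. We first prepare these two ingredients.

\subsubsection{Factors of Fermat Jacobians}\label{sec:Fermat}

Let $n\ge3$ be prime to $p$ and let $1\le r\le n-2$. Write $[w]$ for the representative of $w\in\Z/n\Z$ in $\{0,\dots,n-1\}$, and put
\[
\Sigma_r=\{w\in(\Z/n\Z)^\times\mid[w]+[rw]<n\}.
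\]
For each unit $w$, this set contains exactly one of $w$ and $-w$.

The group scheme $\mu_n$ acts on the curve $y^n=x(1-x)^r$, which is a quotient of the Fermat curve of degree $n$. Let $B$ be the abelian subvariety of its Jacobian on whose cohomology $\mu_n$ acts by faithful characters. It is classical (see \cite{KoRo78}) that each faithful character $\zeta\mapsto\zeta^w$ occurs once in $H^1_{\rm dR}(B)$, and that it occurs in $H^0(B,\Omega^1)$ exactly when $w\in\Sigma_r$. In particular $\dim B=\varphi(n)/2$. We view $B$ over $\Q_p$. It has good reduction, and it inherits a $\mu_n$-invariant polarization.

Let $M$ be the first crystalline cohomology of the reduction of $B$, with Frobenius $\phi_0$. It has a $\Z_p$-basis of eigenvectors $e_w$, $w\in(\Z/n\Z)^\times$. The polarization gives a nondegenerate alternating $\Z_p$-valued pairing on $M$, with $\langle\phi_0x,\phi_0y\rangle=p\langle x,y\rangle$ and $\langle e_w,e_{w'}\rangle=0$ for $w'\ne-w$. Since $pM\subset\phi_0M$, and the kernel of $\phi_0$ modulo $p$ is the Hodge filtration,
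\begin{equation}\label{eq:phi0}
\phi_0e_w=\alpha_wp^{\epsilon_w}e_{pw},\qquad\alpha_w\in\Z_p^\times,
\end{equation}
where $\epsilon_w=1$ for $w\in\Sigma_r$ and $\epsilon_w=0$ otherwise.

\begin{lemma}\label{lem:num}
Assume $p\ge5$ and $\nu(p)<\varphi(p-1)$. Choose $a/n\in[1/p,1/(p-1)]$ in lowest terms with $\varphi(n)=\nu(p)$, and put $b=ap-n$.
\begin{itemize}
\item[{\rm (1)}] We have $p\nmid n$, $0<b<a$, $2a^2<n$ and $2a<p$.
\item[{\rm (2)}] Put $a'=[p^{-1}a]$. Neither $a$ nor $b$ is congruent to $-a'$ modulo $n$.
\item[{\rm (3)}] There is an $r$ such that $a,b\in\Sigma_r$ and $a'\notin\Sigma_r$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The inequality $\varphi(n)<\varphi(p-1)$ gives $p\nmid n$ and $n\ne p-1$. Thus $a(p-1)<n<ap$, that is, $0<b<a$. Every positive integer satisfies $\varphi(n)\ge\sqrt{n/2}$, so $p-1\ge2\varphi(p-1)>\sqrt{2n}$. Hence $a<n/(p-1)<\sqrt{n/2}$, and $2a^2<n<ap$.

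(2) Since $b\equiv pa$, we have $ba'\equiv a^2\pmod n$. The two congruences would therefore give $n\mid a+b$ and $n\mid a^2+b^2$, respectively. Both are impossible by (1).

(3) We first show that $a'\ge a+b$. If $ba'=a^2$, then $b=1$ because $\gcd(a,b)=1$, and $a'=a^2\ge a+1$. Otherwise $ba'>n>2a^2$, and $a'>2a$.

Let $w$ be a unit. As $r$ runs from $1$ to $n-2$, the integer $[rw]$ takes each value in $\{1,\dots,n-1\}$ other than $n-[w]$ once. So $w\notin\Sigma_r$ for exactly $[w]-1$ values of $r$. The assertion follows from $a'-1>(a-1)+(b-1)$.
\end{proof}

\subsubsection{Kisin modules with descent data}

Let $p$ be odd and $p\nmid n$. Put $W=\Z_p[\mu_n]$, $K'=\Q_p(\mu_n,\varpi)$ with $\varpi^n=-p$, and $\Gamma=\Gal(K'/\Q_p)$. For $\sigma\in\Gamma$, put $\zeta_\sigma=\sigma(\varpi)/\varpi$. The ring $\fS=W[[u]]$ has a Frobenius $\phi$ with $\phi(u)=u^p$, and a commuting action of $\Gamma$, natural on $W$, with $\sigma(u)=\zeta_\sigma u$. Put $E=u^n+p$. By a \emph{Kisin module} we mean a finite free $\fS$-module $\fM$ with commuting semilinear actions of $\phi$ and $\Gamma$, such that $E$ kills the cokernel of $\phi^*\fM\to\fM$.

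Fix a compatible system $\varpi^\flat=(\varpi_i)\in\Cb$ of $p$-power roots of $\varpi$, and put $K_\infty=\bigcup_i\Q_p(\varpi_i^n)$. Write
\[
G=G_{\Q_p},\qquad G'=G_{K'},\qquad G_\infty=G_{K_\infty},\qquad G'_\infty=G'\cap G_\infty.
\]
Then $G=G'G_\infty$, and $G'_\infty$ is the absolute Galois group of $\bigcup_iK'(\varpi_i)$. The embedding $\fS\to W(\Cb)$ which sends $u$ to the Teichm\"uller lift of $\varpi^\flat$ is $G_\infty$-equivariant. Hence $G_\infty$ acts on
\[
T(\fM)=(\fM\otimes_\fS W(\Cb))^{\phi=1},
\]
a free $\Z_p$-module of the same rank as $\fM$. We need the following results.
\begin{itemize}
\item[(i)] The action of $G'_\infty$ on $T=T(\fM)$ extends to an action of $G'$ for which $T$ is dual to the Tate module of a $p$-divisible group over $\cO_{K'}$ (\cite[Theorem 2.2.7]{Kis06}; see also \cite[Section 1.4]{Kis10}).
\item[(ii)] Restriction from $G'$ to $G'_\infty$ is fully faithful on crystalline representations \cite[Corollary 2.1.14]{Kis06}.
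\item[(iii)] Put $D=(T\otimes B_\cris)^{G'}$. The canonical comparison identifies $\phi^*\fM\otimes B_\cris^+$ with $D\otimes B_\cris^+$ inside $T\otimes B_\cris$ (\cite{Kis06}; see \cite[Section 4]{BMS18} for this formulation).
\item[(iv)] If $\mathcal H$ is a finite flat commutative group scheme of $p$-power order over $\cO_{K'}$, then every $G'_\infty$-stable subgroup of $\mathcal H(\overline\Q_p)$ is $G'$-stable \cite[Theorem 3.4.3]{Bre02}.
\end{itemize}
The following consequence is well known in the theory of tame descent data.

\begin{lemma}\label{lem:Kisin}
The actions of $G_\infty$ and $G'$ on $T(\fM)$ combine to an action of $G$, and $D\simeq(\fM/u\fM)[1/p]$ compatibly with $\phi$ and $\Gamma$.
\end{lemma}

\begin{proof}
Denote the two actions by $\rho_\infty$ and $\rho'$. For $s\in G_\infty$, the crystalline representation $h\mapsto\rho_\infty(s)^{-1}\rho'(shs^{-1})\rho_\infty(s)$ agrees with $\rho'$ on $G'_\infty$. By (ii) it equals $\rho'$, which proves the first assertion.

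The identification in (iii) is $G_\infty$-equivariant, by the definition of $\rho_\infty$. Base change it along the canonical map $B_\cris^+\to W(\overline\F_p)[1/p]$, which kills $u$, and take $G'_\infty$-invariants. This gives $D\simeq\phi^*(\fM/u\fM)[1/p]$, and $\phi$ maps the latter isomorphically onto $(\fM/u\fM)[1/p]$.
\end{proof}

Volkov \cite[main theorem]{Vol05} characterizes the tamely potentially crystalline representations which come from abelian varieties over $\Q_p$ by four conditions. The first two depend only on the underlying $(\phi,\Gamma)$-module, and the other two are (b) and (c) below. We use her result in the following form.

\begin{theorem}[Volkov]\label{thm:Volkov}
Let $U$ be a $p$-adic representation of $G$ which is crystalline over $K'$. Assume the following.
\begin{itemize}
\item[{\rm (a)}] The $(\phi,\Gamma)$-module of $U$, without its filtration, is that of $V_p(B')$ for an abelian variety $B'_{/\Q_p}$ with good reduction over $K'$.
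\item[{\rm (b)}] There is a $G$-equivariant symplectic form $U\times U\to\Q_p(1)$.
\item[{\rm (c)}] The Hodge--Tate weights of $U$ are $0$ and $1$.
\end{itemize}
Then $U\simeq V_p(A)$ for an abelian variety $A_{/\Q_p}$.
\end{theorem}

\subsubsection{The construction}

The deformation below is in the style of Norman and Oort \cite{NoOo80}. The subgroup that it produces is an analogue of the canonical subgroup of level two of an elliptic curve with small Hasse invariant.

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
Suppose first that $\nu(p)=\varphi(p-1)$. Take $B$ as in Section \ref{sec:Fermat} with $n=p-1$. The group $\mu_{p-1}$ is constant over $\Z_p$, and its characters split the $p$-divisible group of $B$ into factors of height one. Choose a factor of dimension one. On its Tate module, inertia acts by $\chi$, and $\mu_{p-1}$ acts by a faithful character $\iota$. The twist of $B$ by $\iota^{-1}\circ\omega^{-1}\colon G\to\mu_{p-1}$ has the required property.

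Now suppose that $\nu(p)<\varphi(p-1)$. Take $n,a,b,a',r$ as in Lemma \ref{lem:num}, and the corresponding $B$ and $M$. Put $c=a-b\ge1$. We have
\[
pa'\equiv a,\quad pa\equiv b\pmod n,\qquad\epsilon_{a'}=\epsilon_{-a}=0,\qquad\epsilon_a=\epsilon_b=\epsilon_{-a'}=1.
\]

\medskip\noindent
{\bf Step 1.} We define a Kisin module. For $z\in M$, put
\[
Nz=\frac{\langle z,e_{-a}\rangle e_{a'}+\langle z,e_{a'}\rangle e_{-a}}{\alpha_{a'}\langle e_a,e_{-a}\rangle}.
\]
By \eqref{eq:phi0}, the numbers $\langle e_a,e_{-a}\rangle$ and $\langle e_{a'},e_{-a'}\rangle$ have the same valuation. Using Lemma \ref{lem:num} (2), we find that $Ne_a=\alpha_{a'}^{-1}e_{a'}$, that $Ne_{-a'}\in\Z_p^\times e_{-a}$, and that $N$ kills all other basis vectors, including $e_b$. Moreover $N^2=0$ and $\langle Nz,z'\rangle+\langle z,Nz'\rangle=0$. Hence $1+u^cN$ is an automorphism of $\fM=\fS\otimes_{\Z_p}M$ which preserves the pairing.

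Let $F_E$ be the $\fS$-linear map $e_w\mapsto\alpha_wE^{\epsilon_w}e_{pw}$. Define semilinear actions on $\fM$ by
\[
\phi(e_w)=F_E(1+u^cN)e_w,\qquad\sigma(e_w)=\zeta_\sigma^{-w}e_w.
\]
Give $u^ie_w$ the degree $i-w\in\Z/n\Z$. The map $N$ shifts indices by $a'-a$, and $p(a'-a)\equiv c$. So $\phi(e_w)$ is homogeneous of degree $-pw$, with coefficients in $\Z_p[u]$. Therefore $\phi$ commutes with $\Gamma$, and $\fM$ is a Kisin module. By construction,
\begin{equation}\label{eq:phi}
\phi(e_a)=u^ce_a+\alpha_aEe_b,\qquad\phi(e_b)=\alpha_bEe_{pb}.
\end{equation}

\medskip\noindent
{\bf Step 2.} Put $T=T(\fM)$. We show that $T(1)\simeq T_p(A)$ for an abelian variety $A_{/\Q_p}$, necessarily of dimension $\varphi(n)/2=\nu(p)/2$.

We verify the conditions of Theorem \ref{thm:Volkov} for the dual $U$ of $T[1/p]$. By Lemma \ref{lem:Kisin}, $D$ is $W[1/p]\otimes M$, with Frobenius $\phi_0$ and $\sigma(e_w)=\zeta_\sigma^{-w}e_w$. This is also the module attached to the first cohomology of the twist of $B$ by the cocycle $\sigma\mapsto\zeta_\sigma^{\pm1}\in\mu_n$, for a suitable sign. This gives (a), and (c) follows from (i).

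We have $\langle\phi z,\phi z'\rangle=E\phi\langle z,z'\rangle$ on $\fM$. So the pairing takes values in the Kisin module $\mathfrak L=\fS l$ with $\phi(l)=El$ and $\sigma(l)=l$. Lemma \ref{lem:Kisin} shows that $T(\mathfrak L)[1/p]\simeq\Q_p(-1)$. The resulting symplectic form on $T[1/p]$ is $G_\infty$-equivariant, and it is $G'$-equivariant by (ii). This gives (b), and also $U\simeq T(1)[1/p]$. Every stable lattice in the rational Tate module of an abelian variety is the Tate module of an isogenous one, so the claim follows.

\medskip\noindent
{\bf Step 3.} We find the point of order $p^2$. Put $\fM_2=\fM/p^2\fM$. The operator $\psi=u^{-c}\phi$ on $\fM_2[1/u]$ preserves the part of degree $-a$. That part contains $x_0=e_a+\alpha_au^{-c}Ee_b$, and \eqref{eq:phi} gives
\[
z:=\psi(x_0)-x_0=\alpha_a\alpha_bu^{-(p+1)c}E\phi(E)e_{pb}.
\]
Modulo $p^2$, the product $E\phi(E)=(u^n+p)(u^{pn}+p)$ is divisible by $u^n$. Hence $z\in u^s\fM_2$, where
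\[
s=n-(p+1)c=pb-a>a>c
\]
by Lemma \ref{lem:num} (1). For $s'\ge s$ we have $\psi(u^{s'}\fM_2)\subset u^{s'+1}\fM_2$. Thus the series $x=x_0+\sum_{i\ge0}\psi^i(z)$ converges, and $\phi(x)=u^cx$. The coefficient of $e_a$ in $x$ is a unit, and $\sigma(x)=\zeta_\sigma^{-a}x$. So $y=u^ax$ has order $p^2$, is fixed by $\Gamma$, and satisfies
\[
\phi(y)=u^{pa+c-a}y=u^ny.
\]

Choose $t\in\Cb$ with $t^{p-1}=(\varpi^\flat)^n$, and let $\tilde t$ be its Teichm\"uller lift. Then $\xi=\tilde t^{-1}y$ is an element of order $p^2$ in
\[
(\fM\otimes W_2(\Cb))^{\phi=1}=T/p^2T.
\]
The group $G_\infty$ fixes $t^{p-1}$, and $t^\sharp\in\mathbb C_p$ is a $(p-1)$-th root of $-p$. Hence $G_\infty$ acts on $\tilde t$ by $\omega$, and on $\xi$ by $\omega^{-1}$.

It follows that $A[p^2]=(T/p^2T)(1)$ has a cyclic subgroup of order $p^2$ on which $G_\infty$ acts by $\langle\chi\rangle$. By (iv), this subgroup is stable under $G=G'G_\infty$. The field $K_\infty$ is generated by a compatible system of $p$-power roots of $-p$, so it contains no nontrivial abelian extension of $\Q_p$. Thus a character of $G$ is determined by its restriction to $G_\infty$, and $G$ acts on the subgroup by $\langle\chi\rangle$.
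\end{proof}

\begin{remark}\label{rem:small}
For $p=2,3$ we have $\nu(p)=1$. The elliptic curves $y^2=x^3-2x$ and $y^2=x^3-3x+1$ have points of order $2$ whose fields of definition are $\Q_{1,2}$ and $\Q_{1,3}$, respectively.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Both conditions are sufficient by Corollary \ref{cor:suff}. If an integer $i$ as in (1) exists, take $\lambda\in K'$ with $v(\lambda)=i/m$, and apply Proposition \ref{prop:flat} and Lemma \ref{lem:fail}.

Suppose that $e_K=1$ and $2g\ge\nu(p)$. Base change to $K$ the abelian variety of Theorem \ref{thm:minimal} or Remark \ref{rem:small}, and multiply it by elliptic curves to reach dimension $g$. Then Lemma \ref{lem:fail} applies to $L=K^\ur\Q_{1,p}$.
\end{proof}

\begin{remark}\label{rem:nu}
In the situation of Lemma \ref{lem:num}, we have $a\ge2$ and $\varphi(n)/n<1/(2a)$. Hence $\varphi(an)/(an)<1/8$. Since $\prod_{\ell\le73}(1-1/\ell)>1/8$, this forces $p^3>an\ge\prod_{\ell\le79}\ell>10^{30}$. So $\nu(p)=\varphi(p-1)$ for $p<10^{10}$.

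Nevertheless that situation occurs infinitely often. Fix a large $y$, let $q$ be the product of the odd primes up to $y$, and consider the primes with $p\equiv3\bmod4$ and $2p\equiv1\bmod q$. The integer $2p-1$ is critical, with $a=2$, and $\varphi(2p-1)<p/5$. On the other hand, $(p-1)/2$ has no prime factor up to $y$. By the Brun--Titchmarsh inequality, the mean of $\sum_{\ell\mid p-1,\,\ell>y}1/\ell$ over these primes is $O(1/y)$. Hence $\varphi(p-1)>p/4$ for infinitely many of them.
\end{remark}

\section{Global applications}\label{sec:global}

\subsection{Torsion over pro-$p$ and cyclotomic extensions}

\begin{proposition}\label{prop:global}
Let $F_\infty/F$ be a pro-$p$ Galois extension of a number field, totally ramified at a place $\mathfrak p\mid p$. Let $A_{/F}$ be an abelian variety which satisfies the hypotheses of Theorem \ref{thm:local} over $F_{\mathfrak p}$. Then $A(F_\infty)_\tor=A(F)_\tor$.
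\end{proposition}

\begin{proof}
The inertia group at $\mathfrak p$ is all of $\Gal(F_\infty/F)$, and it fixes $A(F_\infty)_\tor$ by Theorem \ref{thm:descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
A place above $p$ which is unramified over $\Q$ is totally ramified in $F_{\infty,p}$. So (b) implies (a), by Corollary \ref{cor:suff} (2) and Proposition \ref{prop:global}.

Assume $2g\ge\nu(p)$. By Remark \ref{rem:small}, and by taking products with elliptic curves, we may suppose that $p\ge5$ and $2g=\nu(p)$. Let $\sigma$ generate $\Gal(\Q_{1,p}/\Q)$. Theorem \ref{thm:minimal} provides a finite unramified extension $K_1/\Q_p$, a $g$-dimensional abelian variety $A_{/K_1}$, and a point $P\in A(K_1\otimes_\Q\Q_{1,p})[p^2]$ with $\sigma P\ne P$.

Spread these data out to an abelian scheme $\cA$ over a finitely generated $\Q$-algebra $R\subset K_1$ and a section $P\in\cA(R\otimes\Q_{1,p})[p^2]$. After localizing $R$, we may assume that $\sigma P-P$ is nowhere zero and that $R$ is \'etale over a polynomial ring $\Q[t_1,\dots,t_s]$. Algebraic numbers are dense in $K_1$. So the implicit function theorem gives a homomorphism $R\to K_1$ sending each $t_i$ to an algebraic number. Its image is a number field $F$, and the inclusion $F\subset K_1$ defines an unramified place above $p$. The fiber $\cA_F$ has a torsion point which is defined over $F\Q_{1,p}$ but not over $F$. Thus (a) fails.
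\end{proof}

\subsection{Abelian varieties over $\Q$}

The preceding argument gives no control over $F$. At the cost of doubling the dimension, we can obtain examples over $\Q$. The point is a change of lattice in an induced representation, reminiscent of Ribet's lemma \cite[Proposition 2.1]{Rib76}.

\begin{proposition}\label{prop:CM}
Assume $p\equiv1\pmod d$ with $d=3$ or $4$. Then there is an abelian variety over $\Q$ of dimension $\varphi(p-1)$ with a point of order $p^2$ whose field of definition is $\Q_{1,p}$.
\end{proposition}

\begin{proof}
Put $F=\Q(\mu_d)$, and let $E_{/\Q}$ be an elliptic curve with complex multiplication by $\cO_F$. Fix an embedding $\iota$ of $\cO=\Z[\mu_{p-1}]$ into $\Z_p$. The abelian variety $B_0=\cO\otimes_{\cO_F}E_F$ has dimension $\varphi(p-1)/2$. The $\iota$-eigenspace in $T_p(B_0)$ is a direct summand of rank one; let $\psi_0$ be the character of $G_F$ on it. Denote by $\psi_0'$ its conjugate under a complex conjugation $\kappa\in G_\Q$. Then $T_p(E)=\psi_0\oplus\psi_0'$, so $\psi_0\psi_0'=\chi$.

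Twisting $B_0$ by a character $G_F\to\mu_{p-1}\subset\cO^\times$, we obtain $B_{/F}$ for which $\psi_0$ is replaced by its projection $\psi$ to $1+p\Z_p$. Thus $\psi\psi'=\langle\chi\rangle$. The representation $\Ind_{G_F}^{G_\Q}\psi$ is a direct summand of $V_p(\Res_{F/\Q}B)$. It has a basis $f_+,f_-$ with $\kappa f_\pm=\pm f_\pm$ and
\[
\sigma f_\pm=s(\sigma)f_\pm+t(\sigma)f_\mp\quad(\sigma\in G_F),\qquad s=\frac{\psi+\psi'}2,\quad t=\frac{\psi-\psi'}2.
\]
Since $t$ takes values in $p\Z_p$, the lattice $\Lambda=\Z_pf_+\oplus\Z_pp^{-1}f_-$ is $G_\Q$-stable. It is therefore a direct summand of $T_p(A)$ for some $A_{/\Q}$ isogenous to $\Res_{F/\Q}B$.

For $\sigma\in G_F$ we have $\sigma f_+\equiv s(\sigma)f_+\bmod p^2\Lambda$. Moreover $s\equiv1\bmod p$, and $s^2=\psi\psi'+t^2\equiv\langle\chi\rangle\bmod p^2$. As $\kappa$ fixes $f_+$, the group $G_\Q$ acts on the class of $f_+$ in $A[p^2]$ through $\langle\chi\rangle^{1/2}$. This class is the required point.
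\end{proof}

For instance, there is an abelian surface over $\Q$ with a point of order $49$ whose field of definition is $\Q_{1,7}$.

\begin{lemma}\label{lem:primes}
As $x\to\infty$, there is a prime $p\equiv1\pmod4$ with $\varphi(p-1)\le x$ and $p\ge(\eg+o(1))\,x\log\log x$.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 2.1]{AGP94}. Given $\eta>0$, for all large $X$ there is a set $\mathcal D(X)$ of $O_\eta(1)$ integers, each exceeding $\log X$, such that
\[
\Bigl|\sum_{p\le y,\ p\equiv1\bmod q}\log p-\frac y{\varphi(q)}\Bigr|\le\frac{\eta y}{\varphi(q)}
\]
whenever $X/2\le y\le X$, $q\le X^{1/3}$, and no member of $\mathcal D(X)$ divides $q$.

Fix $0<\varepsilon<1/2$, and put $\eta=\varepsilon/3$ and $X=(1-\varepsilon)\eg x\log\log x$. Start from $q_0=2\prod_{\ell\le(\log X)/4}\ell$, which is at most $X^{1/3}$ for large $X$. For each member of $\mathcal D(X)$ dividing $q_0$, remove its largest prime factor from $q_0$, and call the result $q$. The removed primes are bounded in number and tend to infinity with $X$. So $4\mid q$, and Mertens' theorem gives $q/\varphi(q)\sim\eg\log\log X$.

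The displayed estimate gives a prime $p\equiv1\bmod q$ with $(1-\varepsilon)X<p\le X$. It satisfies $\varphi(p-1)\le X\varphi(q)/q\le x$ for large $x$. Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q} (1)]
Every integer critical for $\Q_p$ is at least $p-1$. Hence Theorem \ref{thm:global} gives
\begin{equation}\label{eq:upper}
\beta_\Q(g)\le\beta(g)\le1+\max\{n\mid\varphi(n)\le2g\}.
\end{equation}
By Landau's theorem $\liminf\varphi(n)\log\log n/n=\mathrm e^{-\gamma}$, the right-hand side is at most $(2\eg+o(1))\,g\log\log g$. The lower bound for $\beta(g)$ follows from Theorem \ref{thm:global} and Lemma \ref{lem:primes} with $x=2g$. The lower bound for $\beta_\Q(g)$ follows from Proposition \ref{prop:CM} and Lemma \ref{lem:primes} with $x=g$, after taking products with elliptic curves.
\end{proof}

The second inequality in \eqref{eq:upper} is an equality whenever its right-hand side is prime. This accounts for all entries of Table \ref{tab}.

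\subsection{Abelian surfaces over $\Q$}

For surfaces, the results above leave only the primes $11$ and $13$ undecided. We describe the possible growth by an argument at $p$, and then exclude it by an argument at $2$.

\begin{lemma}\label{lem:surface}
Let $p\in\{11,13\}$, and let $A_{/\Q}$ be an abelian surface with $A(\Q_{\infty,p})_\tor\ne A(\Q)_\tor$. Then $A$ has a point of order $p^2$ on which $G_\Q$ acts through $\langle\chi\rangle$.
\end{lemma}

\begin{proof}
Since $p>5$, the surface is tame at $p$, so only its $p$-primary torsion can grow. By Proposition \ref{prop:global}, $\cN(A_{\Q_p})$ contains a critical integer $n$. As $\varphi(n)\le4$, we must have $n=p-1$. Thus $\tau$ has characteristic polynomial $\Phi_{p-1}$ on $V_\ell(A)$, and $A$ has good reduction over $\breve\Q_p(\mu_p)$.

The automorphism of the special fiber induced by $\tau$ also has characteristic polynomial $\Phi_{p-1}$, which has four distinct roots in $\F_p$. It therefore splits the $p$-divisible group of the special fiber into four factors of height one, and the reduction is ordinary. Multiplicative and \'etale $p$-divisible groups lift uniquely and functorially. So $A[p^\infty]$ has an $I_{\Q_p}$-stable filtration whose graded pieces are copies of $\Q_p/\Z_p$ with characters
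\[
\chi\omega^{r_1},\quad\chi\omega^{r_2},\quad\omega^{r_3},\quad\omega^{r_4},
\]
where $r_1,\dots,r_4$ are the four units modulo $p-1$.

Choose $\tau_0\in I_{\Q_p}$ such that $\chi(\tau_0)$ has order $p-1$. It fixes $\Q_{\infty,p}$. It has no nonzero fixed point on a graded piece unless the character is $\chi\omega^{-1}$, which occurs at most once. Hence $A(\Q_{\infty,p})[p^\infty]$ embeds $I_{\Q_p}$-equivariantly in $(\Q_p/\Z_p)(\langle\chi\rangle)$. Since $I_{\Q_p}$ surjects onto $\Gal(\Q_{\infty,p}/\Q)$, the whole of $G_\Q$ acts on this group by $\langle\chi\rangle$. The action is nontrivial, so the group has an element of order $p^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q} (2)]
Growth occurs for $p=2,3$ by Remark \ref{rem:small}, and for $p=5,7$ by Proposition \ref{prop:CM}. It does not occur for $p\ge17$, by \eqref{eq:upper}. Suppose that it occurs for some $p\in\{11,13\}$, and let $P$ be a point as in Lemma \ref{lem:surface}.

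Choose a finite totally ramified extension of $\Q_2$ over which $A$ is semistable, and a lift $\Fr$ of its arithmetic Frobenius. The eigenvalues of $\Fr$ on $V_p(A)$ come in pairs $\alpha,2/\alpha$. For the abelian part of the reduction $|\alpha|=\sqrt2$, and for the toric part $\alpha$ is a root of unity. Hence the characteristic polynomial of $\Fr$ is $X^2h(X+2/X)$, where $h=Y^2+c_1Y+c_0\in\Z[Y]$ has roots of absolute value at most $3$. In particular,
\begin{equation}\label{eq:box}
|c_1|\le6,\qquad|c_0|\le9.
\end{equation}

Now $\Fr$ acts on $P$ by $\lambda=2^{1-p}\bmod p^2$, so $h(\lambda+2/\lambda)\equiv0\bmod p^2$. Explicitly:
\begin{center}
\begin{tabular}{c|ccc|l}
$p$&$\lambda$&$2/\lambda$&$\lambda+2/\lambda$&resulting congruence\\
\hline
11&67&112&58&$c_0\equiv24-58c_1\pmod{121}$\\
13&131&80&42&$c_0\equiv-74-42c_1\pmod{169}$
\end{tabular}
\end{center}
For $c_1=-6,-5,\dots,6$, the residues of $c_0$ of least absolute value are
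\begin{align*}
p=11:&\quad 9,-49,14,-44,19,-39,24,-34,29,-29,34,-24,39;\\
p=13:&\quad 9,-33,-75,52,10,-32,-74,53,11,-31,-73,54,12.
\end{align*}
By \eqref{eq:box}, we get $h=(Y-3)^2$, so the eigenvalues of $\Fr$ are $1,1,2,2$. The reduction is then split and totally degenerate, and $T_p(A)$ is an extension of $\Z_p^2$ by $\Z_p(1)^2$. Hence $(\Fr-1)(\Fr-2)=0$. Applying this to $P$ gives $(\lambda-1)(\lambda-2)\equiv0\bmod p^2$, which is false in both cases.
\end{proof}

\end{document}
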